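# Bounding Quantum and Private capacities of Gaussian channels beyond degradable extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two explicit upper bounds on the quantum and private capacities of the thermal attenuator, the thermal amplifier and the additive Gaussian noise channel. The first holds at every photon budget. For noisy channels that are not antidegradable, it is strictly smaller than every bound obtainable from a Gaussian degradable extension. The second shows that at distance $\delta$ from the antidegradability threshold both capacities are at most $\exp(-\mathrm{const}/\sqrt\delta)$. No Gaussian degradable extension gives a decay faster than $\delta^{3/2}$.

*Introduction.*— The quantum and private capacities of a channel are given by regularized entropic formulas [1,2], so an upper bound must control inputs entangled over arbitrarily many uses. This difficulty is present for the standard models of an optical link: the thermal attenuator, the thermal amplifier and the additive Gaussian noise channel (AGNC). Their capacities are known at zero temperature [2,4]. At positive temperature, thermal inputs give the Holevo–Werner lower bound [3].

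Upper bounds have come mainly from two-way capacities [5] and from degradable channels that simulate the channel of interest [6–8]. Fanizza, Kianvash and Giovannetti [9] improved these bounds with new Gaussian degradable extensions. Better extensions have since been found by Mele et al. [10] and Zhuang [12] for the attenuator, and by Lin [11] for the AGNC. In explicit low-noise regions the quantum capacity is now known to equal the thermal rate [10,12,13], although the private capacity can be larger there [12]. At the other end, the quantum capacity stays positive up to the antidegradability threshold [15]. To our knowledge, Refs. [5–12] give the best upper bounds on the private capacity, and on the quantum capacity away from the low-noise regions.

In this work we first prove a bound that lies strictly below those of all Gaussian degradable extensions, with any number of modes, and below the two-way bound of [5]. We then show that both capacities vanish faster than every power of the distance to the threshold. No Gaussian degradable extension can detect this behaviour.

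The method is to deform the complementary channel continuously into the channel itself and follow the entropies along the way. It builds on the quantum de Bruijn identity and Stam inequality [16], and on the decomposition of the entropic Fisher information into simpler monotone metrics [17]. One step is a quantum version of the relation between Fisher information and mean square error [18], formulated with generalized conditional expectations (see [20]). The classical relation was applied to Gaussian wiretap channels in [19]. For criteria for zero private capacity based on quantum $\chi^2$ divergences, see [21].

After fixing notation, we present the interpolation and the bounds, and then compare them with earlier results for each channel. The proofs are in the Supplemental Material (SM).

*Preliminaries.*— Logarithms are natural, so rates are in nats. Let $\Lambda$ be a channel with input $A$, output $B$ and complementary output $E$. Write $Q(\Lambda,M)$ and $P(\Lambda,M)$ for its quantum and private capacities with at most $M$ input photons per use on average. We omit $M$ when $M=\infty$. The standard converse [1,2] is

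$$Q(\Lambda,M)\le P(\Lambda,M)\le\sup\frac1k\left[I(X;B^k)-I(X;E^k)\right].\tag{1}$$

The supremum is over block lengths $k$ and finite ensembles $\{p_x,\hat\rho_x\}$ with mean photon number at most $kM$.

We normalize the vacuum covariance matrix to $I_2$. A phase-insensitive channel acts on first and second moments as $\mathbf m\to\sqrt\tau\,\mathbf m$ and $V\to\tau V+yI_2$. The three cases are

$$\begin{aligned}
\mathcal E_{\eta,N}&:\quad \tau=\eta<1,& y&=(1-\eta)(2N+1),\\
\Phi_{g,N}&:\quad \tau=g>1,& y&=(g-1)(2N+1),\\
\Lambda_\beta&:\quad \tau=1,& y&=2/\beta .
\end{aligned}$$

We treat them together through

$$\mu=\frac y\tau,\qquad \kappa=\frac{1-\tau}\tau,\qquad w_0=\sqrt{\frac{1-\mu^2}{1-\kappa^2}} .$$

The channel is quantum limited when $\mu=|\kappa|$. It is antidegradable, and so has $P=0$, exactly when $\mu\ge1$ [14]. **We assume throughout that $|\kappa|<\mu<1$.** Then $0<w_0<1$, and $w_0\to0$ at the antidegradability threshold.

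For $-1<w<1$ define

$$n_B=\mu+\kappa w,\quad n_E=\frac{1-w^2}{\mu-\kappa w},\quad s_M=2M+1+w,\quad r_M=\frac{1-w^2}{2M+1-w},$$

$$\varphi_M(w)=\ln\frac{(n_B+s_M)(n_E+r_M)}{(n_B+r_M)(n_E+s_M)},\qquad \varphi_\infty(w)=\ln\frac{n_E}{n_B}.$$

For $M>0$, the function $\varphi_M$ is even and is positive exactly when $|w|<w_0$. The coherent information of the thermal state $\hat\rho_M$ with $M$ photons equals $\frac14\int_{-1}^1\varphi_M\,dw$ (SM, Sec. IV). Its value at $M=\infty$ is the Holevo–Werner lower bound

$$Q_L=-\ln|\kappa|-h(2N+1),\qquad\text{or}\quad Q_L=\ln\beta-1\ \text{ for the AGNC},$$

where $h(x)=\frac{x+1}2\ln\frac{x+1}2-\frac{x-1}2\ln\frac{x-1}2$. We allow $Q_L$ to be negative.

*Upper bounds by interpolation.*— Put $c=\sqrt{1-\kappa^2}$ and, for $t\ge0$,

$$C=\begin{pmatrix}\kappa&c\\c&-\kappa\end{pmatrix},\qquad Y_t=\begin{pmatrix}\mu+2cz_t&-\kappa z_t\\-\kappa z_t&\mu+t\end{pmatrix},$$

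$$z_t=\frac{1-\mu^2}{c(\mu+t)+\sqrt{c^2(\mu+t)^2-\kappa^2(1-\mu^2)}}.$$

Take two ancillary modes described by operators $\hat e_1,\hat e_2$ with $[\hat e_j,\hat e_l^\dagger]=C_{jl}$ and $[\hat e_1,\hat e_2]=0$. Prepare them in the centered Gaussian state $\hat\gamma_t$ with $\langle\{\hat e_j,\hat e_l^\dagger\}\rangle=(Y_t)_{jl}$ and $\langle\hat e_j\hat e_l\rangle=0$. If $\hat a$ is the annihilation operator of the input, let $\mathcal T_t$ be the channel whose output $F$ is the two-mode system generated by

$$\hat\xi_1=\hat a+\hat e_1,\qquad \hat\xi_2=\hat e_2 .$$

The channel $\mathcal T_0$ is complementary to $\Lambda$. As $t\to\infty$, one output mode of $\mathcal T_t$ reproduces $\Lambda$. The relevant noise parameter of $\mathcal T_t$ is

$$n_t(w)=\frac{1-w^2+t(\mu+\kappa w)}{\mu+t-\kappa w},\qquad -\partial_tn_t(w)=\frac{c^2(w_0^2-w^2)}{(\mu+t-\kappa w)^2}.\tag{2}$$

It moves monotonically from $n_E$ to $n_B$, and it decreases only for $|w|<w_0$.

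It suffices to consider ensembles with bounded photon number in Eq. (1). For each of them we show in the SM that

$$\frac1k\left[I(X;B^k)-I(X;E^k)\right]\le\frac14\int_0^\infty\!dt\int_{-1}^1\!dw\,(-\partial_tn_t)\,K_t(w),\tag{3}$$

where $K_t$ is a combination of Fisher informations satisfying

$$0\le K_t(w)\le\frac1{n_t+r_M}-\frac1{n_t+s_M}\le\frac1{n_t}.\tag{4}$$

The region $|w|>w_0$ contributes a nonpositive amount to Eq. (3). Dropping it and integrating over $t$ gives the **first bound**, for all $0<M\le\infty$:

$$Q(\Lambda,M)\le P(\Lambda,M)\le U_M:=\frac14\int_{-w_0}^{w_0}\varphi_M(w)\,dw.\tag{5}$$

This is the integral for the thermal rate with its negative part removed. Without an energy constraint it equals

$$U_\infty=\operatorname{artanh}w_0-(2N+1)\operatorname{artanh}\frac{w_0}{2N+1},\tag{6}$$

where the last term is replaced by $w_0$ for the AGNC.

To compare with degradable extensions, suppose that $\Lambda=\mathcal B\circ\Lambda^e\circ\mathcal A$. Here the three channels are Gaussian on finitely many modes, and $\Lambda^e$ is degradable with a Gaussian degrading map. Writing $I_c$ for the coherent information, we prove that

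$$U_M<I_c(\mathcal A[\hat\rho_M],\Lambda^e)\quad(0<M<\infty),\qquad U_\infty<Q(\Lambda^e).\tag{7}$$

This covers the extension and data-processing bounds of [6–12] and their combinations.

The first bound allows $K_t$ to be concentrated in $|w|<w_0$. However, $K_t$ is analytic with controlled growth, which prevents such concentration when $w_0$ is small. This gives the **second bound**. With $\theta_0=\operatorname{artanh}w_0$, for every $0<d<\pi/2$,

$$Q(\Lambda)\le P(\Lambda)\le\frac{2\pi\cosh\theta_0}{\cos^4\!d\;\big(e^{\pi d/\theta_0}-1\big)}.\tag{8}$$

The choice $d=\arctan(\pi/4\theta_0)$ satisfies $d\ge\pi/2-4\theta_0/\pi$. For $\theta_0<\pi^2/8$ it yields

$$P(\Lambda)\le\frac{2\pi\cosh\theta_0\,\big(1+\frac{\pi^2}{16\theta_0^2}\big)^2}{e^{\pi^2/(2\theta_0)-4}-1}.\tag{9}$$

Thus $P(\Lambda)=O\big(w_0^{-4}e^{-\pi^2/(2w_0)}\big)$ as $w_0\to0$. By Eqs. (6) and (7), every Gaussian degradable extension has capacity at least of order $w_0^3$ in this limit, at fixed $N>0$ or for the AGNC.

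*Upper bounds for the AGNC.*— Here $w_0=\sqrt{1-4/\beta^2}$, and for $\beta>2$

$$P(\Lambda_\beta)\le\operatorname{artanh}w_0-w_0=Q_L+\ln\frac{1+w_0}2+1-w_0.\tag{10}$$

The gap to $Q_L$ is at most $(1-w_0)/2\le2/\beta^2$, which is smaller than the gap $1/\beta$ of [5]. At low noise it is $\beta^{-2}+O(\beta^{-4})$. The flagged extension of [9] gives $Q_L+2h(\sqrt{1+1/\beta^2})$, whose gap is asymptotic to $\beta^{-2}\ln\beta$.

At high noise the best previous bound is Lin's, $h(1/w_0)+\ln(\beta w_0)-1$ [11]. It vanishes linearly in $\delta=1-2/\beta$. Equation (9) gives instead

$$P(\Lambda_\beta)=O\Big(\delta^{-2}e^{-\pi^2/\sqrt{8\delta}}\Big).$$

Substitution in the formulas gives the following rounded values, in nats.

| $1/\beta$ | Ref. [9] | Ref. [11] | Eq. (10) | Eq. (9), where better |
|---|---|---|---|---|
| 0.30 | 0.417 | 0.373 | 0.299 | |
| 0.40 | 0.246 | 0.155 | 0.093 | |
| 0.49 | 0.156 | 0.0135 | 0.0027 | $2.2\times10^{-6}$ |

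*Upper bounds for the thermal amplifier.*— Equations (5)–(9) apply to $\Phi_{g,N}$ for $N>0$ and $1<g<g_*=1+1/(2N)$, with

$$w_0^2=\frac{g^2-(g-1)^2(2N+1)^2}{2g-1}.$$

By Eq. (7), they improve the amplifier bounds of [9] at all such gains and temperatures. We also show in the SM that $U_\infty$ is strictly below the bound $Q_L+N\ln g$ of [5]. At fixed $N$, as $\delta=g_*-g\to0$,

$$P(\Phi_{g,N})=O\left(\delta^{-2}\exp\left[-\pi^2\sqrt{\frac{N+1}{8N(2N+1)\,\delta}}\right]\right).$$

*Upper bounds for the thermal attenuator.*— For $N>0$ and $\eta>\eta_*=(2N+1)/(2N+2)$ we have

$$w_0^2=\frac{\eta^2-(1-\eta)^2(2N+1)^2}{2\eta-1}.$$

By Eq. (7), $U_M$ improves on the extensions of [7,9,10,12] at every energy. Moreover, $U_\infty$ is strictly below the bound $Q_L-(N+1)\ln\eta$ of [5].

Let $\chi=(1-\eta)^2/(2\eta-1)$. For $N\le1$, Zhuang [12] proved $P-Q_L<N[\ln(1+\chi)+\chi\ln(1+1/\chi)]$. At low temperature our bound removes the second term:

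$$P(\mathcal E_{\eta,N})-Q_L\le N\ln(1+\chi)+O(N^2).\tag{11}$$

At fixed $N$, as $\delta=\eta-\eta_*\to0$,

$$P(\mathcal E_{\eta,N})=O\left(\delta^{-2}\exp\left[-\pi^2\sqrt{\frac{N}{8(N+1)(2N+1)\,\delta}}\right]\right).$$

*Conclusion and Remarks.*— In the region $|\kappa|<\mu<1$, no Gaussian degradable extension gives a tight bound on either capacity, since the explicit formula (5) is always smaller. Together with the positivity result of [15], Eq. (9) shows that the capacities are positive up to the antidegradability threshold and vanish there to infinite order.

These bounds do not determine the capacities. In the regions of [10,12,13], where $Q$ is known exactly, they add information only about $P$. We have no matching lower bound near the threshold, so the true decay may be faster than Eq. (9).

---

# SUPPLEMENTAL MATERIAL

## I. Properties of the interpolating channels

The real symmetric matrix $C$ satisfies $C^2=I$ and has eigenvalues $\pm1$. Hence $\hat e=(\hat e_1,\hat e_2)^{\sf T}$ can be realized as a real rotation of the pair formed by the annihilation operator of one mode and the creation operator of another. The state $\hat\gamma_t$ exists if $Y_t\pm C\ge0$. Its symplectic eigenvalues are the moduli of the roots in $w$ of $\det Y_{t,w}$, where $Y_{t,w}:=Y_t+wC$.

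The radicand in $z_t$ is at least $\mu^2-\kappa^2>0$. Thus $z_t$ is smooth and positive, and it tends to $0$ as $t\to\infty$. It solves $2c(\mu+t)z_t-\kappa^2z_t^2=1-\mu^2$, so

$$\det Y_{t,w}=(\mu+2cz_t+\kappa w)(\mu+t-\kappa w)-(cw-\kappa z_t)^2=1-w^2+t(\mu+\kappa w).$$

The lower diagonal entry of $Y_{t,w}$ is positive on $[-1,1]$. It follows that $Y_{t,w}>0$ for $t>0$ and $|w|\le1$, and that $\hat\gamma_0$ exists and is pure. With $u=(1,0)^{\sf T}$ we also obtain

$$u^{\sf T}Y_{t,w}^{-1}u=1/n_t(w).\tag{S1}$$

The operators $\hat\xi=u\hat a+\hat e$ have commutator matrix $Z=C+uu^{\sf T}$, with $\det Z=-1/\tau\ne0$. They therefore generate two of the three modes. The third is generated by

$$\hat b=\sqrt\tau\,(\hat a-\kappa\hat e_1-c\hat e_2).$$

Indeed, $C^2=I$ gives $[\hat b,\hat\xi_j^\dagger]=0$ and $[\hat b,\hat b^\dagger]=\tau(1+\kappa)=1$.

At $t=0$ the noise in $\hat b$ has covariance $\tau(\kappa,c)Y_0(\kappa,c)^{\sf T}=\tau\mu=y$. Thus $\hat b$ is the output of $\Lambda$. Since $\hat\gamma_0$ is pure, $\mathcal T_0$ is a complementary channel of $\Lambda$.

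Finally, $\sqrt\tau\,\hat\xi_1$ is the annihilation operator of a mode of $F$. The channel from $A$ to this mode has gain $\tau$ and noise $y+2\tau cz_t$. It is therefore $\Lambda$ followed by additive Gaussian noise whose variance tends to zero as $t\to\infty$.

## II. Computing the entropy along the interpolation

Fix a finite-dimensional system $W$ and a state of $A^kW$ with bounded photon number. For $t>0$, let $\hat\Gamma$ be its tensor product with $\hat\gamma_t^{\otimes k}$, and let $\langle\cdot\rangle$ denote expectation in $\hat\Gamma$. All moments are finite. Write $\hat\omega_t=\sum_j\lambda_j|j\rangle\langle j|$ for the marginal on $F^kW$.

We first work with the operators of one channel use $i$, whose mean input photon number is $M_i$, and suppress the index on them.

**Fisher informations.** For $v\in\mathbb R^2$ and $\zeta\in\mathbb C^2$ put

$$\hat G_v=v^{\sf T}Z^{-1}\hat\xi,\qquad \hat D(\zeta)=\exp\sum_j(\bar\zeta_j\hat\xi_j-\zeta_j\hat\xi_j^\dagger).$$

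Then $[\hat G_v,\hat D(\zeta)]=-(v^{\sf T}\zeta)\hat D(\zeta)$. For $|w|<1$ define

$$J_w(v)=\sum_{j,l}\frac{|\langle j|\hat G_v|l\rangle|^2(\lambda_j-\lambda_l)^2}{(1+w)\lambda_j+(1-w)\lambda_l}
=\sup_{\hat O}\frac{|\langle[\hat G_v,\hat O^\dagger]\rangle|^2}{(1+w)\langle\hat O\hat O^\dagger\rangle+(1-w)\langle\hat O^\dagger\hat O\rangle}.\tag{S2}$$

Terms with $\lambda_j=\lambda_l=0$ are omitted, and $\hat O$ ranges over bounded operators on $F^kW$. The two expressions agree by the Cauchy–Schwarz inequality, the supremum being approached by finite matrices. The second shows that **$J_w(v)$ cannot decrease when $W$ is enlarged**.

**Reduction to one direction.** Associate with an operator $\hat O$ the pair of Hilbert–Schmidt operators

$$\iota(\hat O)=\big(\sqrt{1+w}\;\hat\Gamma^{1/2}\hat O,\ \sqrt{1-w}\;\hat O\,\hat\Gamma^{1/2}\big).$$

The inner product of two such pairs is

$$(\iota(\hat O),\iota(\hat O'))=(1+w)\langle\hat O'\hat O^\dagger\rangle+(1-w)\langle\hat O^\dagger\hat O'\rangle.$$

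In particular, the vectors $\iota(\hat e_j)$ have Gram matrix $Y_{t,w}$. Let $\Pi$ be the orthogonal projection onto the closure of the image of the bounded operators on $F^kW$. Spectral truncation of the quadratures shows that $\iota(\hat\xi_j)$ lies in the range of $\Pi$.

Let $\hat O^\dagger$ be $\hat D(\zeta)$ times a bounded operator on $W$ and the other outputs. The noise $\hat e$ is Gaussian and independent of $\hat a$ and of those systems. Wick's rule gives

$$\langle\hat e\,\hat O^\dagger\rangle=-\tfrac12(Y_t+C)\zeta\,\langle\hat O^\dagger\rangle,\qquad \langle\hat O^\dagger\hat e\rangle=-\tfrac12(Y_t-C)\zeta\,\langle\hat O^\dagger\rangle.$$

With $L_v:=\iota(v^{\sf T}Y_{t,w}^{-1}\hat e)$, it follows that

$$(\iota(\hat O),L_v)=-(v^{\sf T}\zeta)\langle\hat O^\dagger\rangle=\langle[\hat G_v,\hat O^\dagger]\rangle.\tag{S3}$$

The first and last expressions are traces of $\hat O^\dagger$ against trace-class operators. The operators just considered span a $\sigma$-weakly dense set, so these two expressions agree for all bounded $\hat O$ on $F^kW$. By Eq. (S2), $J_w(v)=\|\Pi L_v\|^2$.

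From $\hat\xi=u\hat a+\hat e$ we have $(1-\Pi)\iota(\hat e_j)=-u_j(1-\Pi)\iota(\hat a)$. Pythagoras' theorem now gives

$$J_w(v)=v^{\sf T}Y_{t,w}^{-1}v-(v^{\sf T}Y_{t,w}^{-1}u)^2\,m_w,\qquad m_w:=\|(1-\Pi)\iota(\hat a)\|^2.\tag{S4}$$

In particular, $J_w(u)=1/n_t-m_w/n_t^2$.

**Two-sided estimate.** For every $W$,

$$\frac1{n_t+s_{M_i}}\le J_w(u)\le\frac1{n_t+r_{M_i}}.\tag{S5}$$

For the lower bound, note that $\iota(\hat a)+n_tL_u=n_t\,\iota(u^{\sf T}Y_{t,w}^{-1}\hat\xi)$ lies in the range of $\Pi$. The two summands are orthogonal, with squared norms $s_{M_i}$ and $n_t$. Hence

$$m_w\le\min_{\alpha\in\mathbb R}\left[(1-\alpha)^2s_{M_i}+\alpha^2n_t\right]=\frac{n_ts_{M_i}}{n_t+s_{M_i}},$$

which is the lower bound.

For the upper bound, consider

$$L'=\big((1+w)^{-1/2}\,\hat\Gamma^{1/2}\hat a,\ -(1-w)^{-1/2}\,\hat a\,\hat\Gamma^{1/2}\big).$$

It satisfies $(\iota(\hat O),L')=\langle[\hat a,\hat O^\dagger]\rangle$. Since $[\hat a,\hat D(\zeta)]=[\hat G_u,\hat D(\zeta)]$, Eq. (S3) gives $\Pi L'=\Pi L_u$. Moreover, $L'$ is orthogonal to $L_u$ because $\hat a$ commutes with $\hat e_j^\dagger$, and $\|L'\|^2=1/r_{M_i}$. Therefore

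$$J_w(u)\le\min_{\alpha\in\mathbb R}\|\alpha L_u+(1-\alpha)L'\|^2=\frac1{n_t+r_{M_i}}.$$

**De Bruijn identity.** Let $\mathcal J_t^W(w)$ be the average of $J_w(u)$ over the $k$ uses. For $0<t_1<t_2<\infty$ we claim that

$$S(\hat\omega_{t_2})-S(\hat\omega_{t_1})=\frac k2\int_{t_1}^{t_2}\!dt\int_{-1}^1\!dw\left[\frac1{\mu+t-\kappa w}+(\partial_tn_t)\,\mathcal J^W_t(w)\right].\tag{S6}$$

Since $Y_t\pm C>0$, locally in $t$ we can write $Y_t$ as a fixed admissible covariance plus a smooth positive definite matrix. Then $\hat\omega_t$ is an average of displaced copies of a fixed state, with a smoothly varying Gaussian weight. It is therefore continuously differentiable in trace norm.

Diagonalize $\partial_tY_t=\sum_{\alpha=1}^2y_\alpha v_\alpha v_\alpha^{\sf T}$, where the $y_\alpha$ may have either sign. The characteristic function of $\hat\omega_t$ depends on $t$ through one factor $e^{-\zeta^\dagger Y_t\zeta/2}$ per use. Comparing characteristic functions gives

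$$\partial_t\hat\omega_t=-\frac12\sum_{i,\alpha}y_\alpha\,[\hat G_{i,v_\alpha}^\dagger,[\hat G_{i,v_\alpha},\hat\omega_t]].$$

The right side is trace class because fourth moments are finite.

For $\epsilon>0$ let $f_\epsilon(x)=\int_0^x\ln\frac{1+\epsilon}{x'+\epsilon}\,dx'$. This function is analytic near $[0,1]$ and vanishes at $0$, so

$$\frac d{dt}\operatorname{Tr}f_\epsilon(\hat\omega_t)=\operatorname{Tr}[f_\epsilon'(\hat\omega_t)\,\partial_t\hat\omega_t]
=\frac12\sum_{i,\alpha}y_\alpha\sum_{j,l}|\langle j|\hat G_{i,v_\alpha}|l\rangle|^2(\lambda_j-\lambda_l)\ln\frac{\lambda_j+\epsilon}{\lambda_l+\epsilon}.$$

As $\epsilon\downarrow0$, $\operatorname{Tr}f_\epsilon(\hat\omega_t)$ increases to $S(\hat\omega_t)+1$. Each sum over $j,l$ increases to $\int_{-1}^1J_w(v_\alpha)\,dw$, because

$$\int_{-1}^1\frac{(\lambda_j-\lambda_l)^2\,dw}{(1+w)\lambda_j+(1-w)\lambda_l}=(\lambda_j-\lambda_l)\ln\frac{\lambda_j}{\lambda_l}.$$

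By Eq. (S4), these limits are at most $\int_{-1}^1v_\alpha^{\sf T}Y_{t,w}^{-1}v_\alpha\,dw$, which is bounded on $[t_1,t_2]$. We may therefore integrate in $t$ and let $\epsilon\downarrow0$ by dominated convergence.

It remains to evaluate the integrand. Differentiating Eq. (S1) gives $\sum_\alpha y_\alpha(v_\alpha^{\sf T}Y_{t,w}^{-1}u)^2=\partial_tn_t/n_t^2$. Thus Eq. (S4) yields

$$\sum_\alpha y_\alpha J_w(v_\alpha)=\partial_t\ln\det Y_{t,w}-\frac{\partial_tn_t}{n_t^2}\,m_w=\partial_t\ln\frac{\det Y_{t,w}}{n_t}+(\partial_tn_t)J_w(u).$$

Since $\det Y_{t,w}/n_t=\mu+t-\kappa w$, this proves Eq. (S6).

## III. Proof of the upper bounds

We use the fact that the mutual and conditional mutual information between two systems are continuous in trace norm when one of the two is finite dimensional [22].

**Proof of Eqs. (3) and (4).** Given a finite ensemble, project each state onto total photon number at most $\ell$ and put the missing weight on the vacuum. This does not increase the energy, and $I(X;B^k)$ and $I(X;E^k)$ converge as $\ell\to\infty$. We may therefore assume bounded photon number in Eq. (1).

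Purify the ensemble as

$$|\Psi\rangle=\sum_x\sqrt{p_x}\,|x\rangle_X|x\rangle_{X'}|\psi_x\rangle_{RA^k},$$

with $X,X',R$ finite dimensional. For any output system $T$ define

$$\mathcal I(T)=I(X;T)+I(X';T|XR).$$

After the dilation of $\Lambda^{\otimes k}$, the state of $XX'RB^kE^k$ is pure and symmetric under $X\leftrightarrow X'$. Hence

$$I(X';B^k|XR)-I(X';E^k|XR)=S(E^kX')-S(E^k)-S(B^kX')+S(B^k)=I(X;B^k)-I(X;E^k).$$

Consequently

$$\mathcal I(B^k)-\mathcal I(E^k)=2\left[I(X;B^k)-I(X;E^k)\right].\tag{S7}$$

A similar use of purity appears in [23].

Let $\mathcal I_t$ be the value of $\mathcal I(F^k)$ for the channel $\mathcal T_t^{\otimes k}$. By Sec. I and continuity, $\mathcal I_t\to\mathcal I(E^k)$ as $t\downarrow0$. Keeping only the modes $\sqrt\tau\,\hat\xi_1$ cannot increase $\mathcal I$, so $\liminf_{t\to\infty}\mathcal I_t\ge\mathcal I(B^k)$.

Up to a constant independent of $t$,

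$$\mathcal I_t=S(F^k)-S(F^kX)+S(F^kXR)-S(F^kXRX').$$

Apply Eq. (S6) to the four terms. The state-independent parts cancel, leaving

$$\mathcal I_{t_2}-\mathcal I_{t_1}=\frac k2\int_{t_1}^{t_2}\!dt\int_{-1}^1\!dw\,(-\partial_tn_t)K_t(w),$$

$$K_t=\big(\mathcal J_t^{X}-\mathcal J_t^{\emptyset}\big)+\big(\mathcal J_t^{XRX'}-\mathcal J_t^{XR}\big).\tag{S8}$$

Monotonicity in $W$ gives $\mathcal J_t^\emptyset\le\mathcal J_t^X\le\mathcal J_t^{XR}\le\mathcal J_t^{XRX'}$. Together with Eq. (S5), this implies

$$0\le K_t\le\mathcal J_t^{XRX'}-\mathcal J_t^\emptyset\le\frac1k\sum_i\left[\frac1{n_t+r_{M_i}}-\frac1{n_t+s_{M_i}}\right].$$

Both $1/(n_t+r_M)$ and $-1/(n_t+s_M)$ are increasing and concave in $M$. Since $\frac1k\sum_iM_i\le M$, Eq. (4) follows.

The double integral converges absolutely on $t\in(0,\infty)$, because $\int_0^\infty|\partial_tn_t|\,n_t^{-1}dt=|\varphi_\infty(w)|$ is integrable in $w$. Letting $t_1\to0$ and $t_2\to\infty$ and using Eq. (S7) proves Eq. (3).

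**Proof of Eqs. (5) and (6).** For $|w|\ge w_0$ the integrand of Eq. (3) is nonpositive. For $|w|<w_0$, $n_t$ decreases from $n_E$ to $n_B$, so

$$\int_0^\infty(-\partial_tn_t)K_t\,dt\le\int_{n_B}^{n_E}\left[\frac1{n+r_M}-\frac1{n+s_M}\right]dn=\varphi_M(w).$$

This proves Eq. (5). Since $\varphi_\infty=\ln\frac{1-w^2}{\mu^2-\kappa^2w^2}$ vanishes at $w_0$, integration by parts gives

$$U_\infty=-\frac12\int_0^{w_0}w\,\varphi_\infty'(w)\,dw=\int_0^{w_0}\left[\frac1{1-w^2}-\frac{\mu^2}{\mu^2-\kappa^2w^2}\right]dw.$$

This is Eq. (6), because $\mu/|\kappa|=2N+1$ for attenuators and amplifiers, and $\kappa=0$ for the AGNC.

**Proof of Eq. (8).** We use the following error estimate for the trapezoidal rule [24]. Suppose that $\psi$ is analytic in $|\operatorname{Im}z|<d$ and tends to zero uniformly at infinity in this strip. Suppose also that $\int_{\mathbb R}|\psi(\theta+i\vartheta)|\,d\theta\le H$ for all $|\vartheta|<d$. Then, for every $\theta_0>0$,

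$$\Big|\int_{\mathbb R}\psi\,d\theta-2\theta_0\sum_{j\in\mathbb Z}\psi\big((2j+1)\theta_0\big)\Big|\le\frac{2H}{e^{\pi d/\theta_0}-1}.\tag{S9}$$

Fix $t>0$ and substitute $w=\tanh\theta$ in the inner integral of Eq. (3). By Eq. (2), it becomes $\int_{\mathbb R}\psi_t\,d\theta$, where

$$\psi_t(\theta)=\frac{c^2\,[w_0^2-(1-w_0^2)\sinh^2\theta]}{\cosh\theta\,[(\mu+t)\cosh\theta-\kappa\sinh\theta]^2}\;\widetilde K_t(\theta),\qquad \widetilde K_t(\theta)=\frac{K_t(\tanh\theta)}{\cosh\theta}.$$

With $\theta_0=\operatorname{artanh}w_0$, we have $\psi_t\le0$ for $|\theta|\ge\theta_0$. **Every term of the sum in Eq. (S9) is therefore nonpositive**, and it remains to estimate $H$.

By Eq. (S2), each function $\mathcal J_t^W(\tanh\theta)/\cosh\theta$ is a sum of nonnegative multiples of $1/(\lambda_je^\theta+\lambda_le^{-\theta})$. For $z=\theta+i\vartheta$ with $|\vartheta|\le d<\pi/2$, and for $\lambda,\lambda'\ge0$, taking the real part gives

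$$|\lambda e^z+\lambda'e^{-z}|\ge(\lambda e^\theta+\lambda'e^{-\theta})\cos d.\tag{S10}$$

These sums thus converge locally uniformly and define analytic functions in the strip. Each of the four terms in Eq. (S8) is at most $1/n_t$ on the real axis. With $w=\tanh\theta$, we obtain

$$|\widetilde K_t(z)|\le\frac4{n_t(w)\cosh\theta\,\cos d}.$$

Equation (S10) also applies to $\cosh z$ and to $(\mu+t)\cosh z-\kappa\sinh z$. In the numerator, $|\sinh z|\le\cosh\theta$ gives $|w_0^2-(1-w_0^2)\sinh^2z|\le\cosh^2\theta$. Altogether,

$$|\psi_t(z)|\le\frac4{\cos^4d}\;\frac{c^2}{n_t(w)(\mu+t-\kappa w)^2}\;\frac1{\cosh^2\theta}.$$

For fixed $t>0$, $n_t$ is bounded away from zero on $[-1,1]$, so $\psi_t$ has the required decay. Equation (S9) now gives

$$\int_{\mathbb R}\psi_t\,d\theta\le\frac8{\cos^4d\,(e^{\pi d/\theta_0}-1)}\int_{-1}^1\frac{c^2\,dw}{n_t(\mu+t-\kappa w)^2}.\tag{S11}$$

By Eq. (2), the integral over $t$ of the last integrand is

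$$\frac{\ln(n_E/n_B)}{w_0^2-w^2}=\int_0^{c^2}\frac{d\alpha}{(1-\alpha)(1-w^2)+\alpha(1-w_0^2)}\le\frac1{\sqrt{(1-w^2)(1-w_0^2)}}.$$

For the inequality, extend the integral to $\alpha=1$ and use that the logarithmic mean is at least the geometric mean. The right side integrates over $w$ to $\pi\cosh\theta_0$. Inserting this and Eq. (S11) in Eq. (3) proves Eq. (8).

## IV. Comparison with earlier bounds

**Gaussian entropies.** For a Gaussian state of a system $T$ with symplectic eigenvalues $d_j$, put

$$\sigma_w(T)=\sum_j\ln\frac{d_j^2-w^2}{1-w^2}.$$

Then $S(T)=\frac14\int_{-1}^1\sigma_w(T)\,dw$, a known representation (see [25]). For one mode, both sides vanish at $d_j=1$ and have derivative $\operatorname{artanh}(1/d_j)$. Complementary parts of a pure Gaussian state have equal $\sigma_w$.

Define $i_w(R;T)=\sigma_w(R)+\sigma_w(T)-\sigma_w(RT)$. If $\Omega$ is the symplectic form, then $V+iw\Omega>0$ for $|w|<1$, and its determinant is $\prod_j(d_j^2-w^2)$. Thus $i_w$ is the mutual information of classical complex Gaussian vectors with joint covariance $V_{RT}+iw\Omega$.

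A Gaussian channel $V\to\mathsf XV\mathsf X^{\sf T}+\mathsf Y$ acts on this covariance as

$$V+iw\Omega\ \longrightarrow\ \mathsf X(V+iw\Omega)\mathsf X^{\sf T}+\big[\mathsf Y+iw(\Omega-\mathsf X\Omega\mathsf X^{\sf T})\big].$$

The bracket is positive semidefinite by complete positivity. This is a classical channel, so $i_w(R;T)$ cannot increase under a Gaussian channel on $T$.

Now let $R$ purify $\hat\rho_M$ in a two-mode squeezed state. For the outputs $B$ and $E$, passing to ladder operators splits $V+iw\Omega$ into two blocks, related by $w\to-w$. In the first block the input has variance $s_M$. Its conditional variance given $R$ is

$$s_M-\frac{4M(M+1)}{2M+1-w}=r_M.$$

The noise referred to the input is $n_B$ for $B$, and it is $n_0=n_E$ for $E$ by Eq. (S1). This block therefore contributes $\ln[(n_T+s_M)/(n_T+r_M)]$ to $i_w(R;T)$, for $T=B,E$.

The identities $n_B(w)n_E(-w)=s_M(w)r_M(-w)=1-w^2$ show that $\varphi_M$ is even. Adding the two blocks gives

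$$i_w(R;B)-i_w(R;E)=2\varphi_M(w).\tag{S12}$$

In particular, $I_c(\hat\rho_M,\Lambda)=\frac12[I(R;B)-I(R;E)]=\frac14\int_{-1}^1\varphi_M\,dw$.

**Proof of Eq. (7).** Let $B^e$ and $E^e$ be the outputs of $\Lambda^e$ and of its Gaussian complementary channel. Set $\Delta_M(w)=i_w(R;B^e)-i_w(R;E^e)$.

Gaussian degradability gives $\Delta_M\ge0$. The system $B$ is obtained from $B^e$ by a Gaussian channel. The system $E^e$ is part of a Gaussian purification of $RB$, and all such purifications give the same value $i_w(R;E)$. Hence Eq. (S12) implies

$$\Delta_M(w)\ge2\max\{\varphi_M(w),0\}.$$

Enlarge $R$ to a purification $RR'$ of $\mathcal A[\hat\rho_M]$. Degradability gives $I(R';B^e|R)\ge I(R';E^e|R)$, so

$$I_c(\mathcal A[\hat\rho_M],\Lambda^e)\ge\frac12\left[I(R;B^e)-I(R;E^e)\right]=\frac18\int_{-1}^1\Delta_M\,dw\ge U_M.$$

Equality in the last step would force $\Delta_M=0$ on $(w_0,1)$. Since $e^{\Delta_M}$ is rational in $w$, $\Delta_M$ would then vanish identically. This contradicts $\varphi_M(0)>0$.

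For the unconstrained statement, note that $e^{\Delta_M}$ is rational jointly in $w$ and $\sqrt{M/(M+1)}$. As $M\to\infty$, outside a finite set of $w$, it either diverges or converges to a rational function $e^{\Delta_\infty}$. Fatou's lemma gives $Q(\Lambda^e)=\infty$ in the first case. In the second it gives $Q(\Lambda^e)\ge\frac18\int_{-1}^1\Delta_\infty\,dw$, with $\Delta_\infty\ge2\max\{\varphi_\infty,0\}$. The same rationality argument shows that this integral exceeds $U_\infty$.

**The two-way bound and Eq. (11).** Fix $\kappa\ne0$, and put $\nu=2N+1$ and $\chi=\kappa^2/(1-\kappa^2)$. Then $1-w_0^2=\chi(\nu^2-1)$ and $\nu^2-w_0^2=(1+\chi)(\nu^2-1)$. Differentiating the integrals for $U_\infty$ and $Q_L$ gives

$$\partial_\nu(U_\infty-Q_L)=\operatorname{artanh}\frac1\nu-\operatorname{artanh}\frac{w_0}\nu=\frac12\ln(1+\chi)+\ln\frac{\nu+1}{\nu+w_0}.\tag{S13}$$

At $\nu=1$ we have $U_\infty=Q_L$, and the last term is $O(N)$ as $N\to0$. This proves Eq. (11).

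The derivative of the last term in Eq. (S13) has the sign of $\chi\nu(\nu+1)/w_0-(1-w_0)$. This is positive, since $1-w_0\le\chi(\nu^2-1)$. Thus $U_\infty-Q_L$ is convex in $N$.

The bound $Q_{\rm PLOB}$ of [5] differs from $Q_L$ by a nonnegative affine function of $N$. Hence $U_\infty-Q_{\rm PLOB}$ is convex in $N$ and nonpositive at $N=0$.

At the antidegradability threshold $U_\infty=0$. The quantity $Q_{\rm PLOB}$ is the relative entropy between geometric distributions with ratios $N/(N+1)$ and $\min\{\tau,1/\tau\}$. At the threshold the second ratio is $(2N+1)/(2N+2)$ for the attenuator and $2N/(2N+1)$ for the amplifier, so $Q_{\rm PLOB}>0$ there. Convexity then gives $U_\infty<Q_{\rm PLOB}$ throughout $|\kappa|<\mu<1$.
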